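# Load optimization in a large planar network and the Anderson Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $m$ bins on a planar lattice and $n$ objects uniformly at random, and let the cost of allocating an object to a bin depend on their relative position. The optimal load is the smallest achievable value of the largest bin load. We determine its behavior when $m$ and $n$ both grow. If $n\gg m\log m$, it exceeds the mean load by an explicit quantity of order $\log m$, whereas sending each object to its cheapest bin gives an excess of order $\sqrt{(n/m)\log m}$. If $n\gg m\log^6m$, we find its limit law. This law is Gaussian for $n\gg m^2$ and Gumbel for $n\ll m^2$. For $n$ of order $m^2$ it is governed by the principal eigenvalue of the renormalized Schrödinger operator with white noise potential. The proofs rest on a spectral formula: up to a small error, the value of this integer program is the top eigenvalue of an explicit $m\times m$ matrix.

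*AMS subject classifications.* Primary 60F05, 60H25; secondary 90B18, 90C27.

*Keywords.* Euclidean optimization, load balancing, Anderson Hamiltonian, renormalization, wireless networks.

## 1. Introduction

Let $\mathbb L\subset\mathbb R^2$ be a lattice whose fundamental domains have unit area, and set $\mathbb T_\ell=\mathbb R^2/\ell\mathbb L$ for $\ell>0$. Given an integer $L$, put a bin at each of the $m=L^2$ points of $\mathbb B=\mathbb L/L\mathbb L$. Put $n$ objects at independent uniform points $X_1,\dots,X_n$ of $\mathbb T_L$, and write $N=n/m$. Given a measurable function $c:\mathbb R^2\to[0,\infty]$, allocating an object at $x$ to the bin $z$ costs $c_z(x)=\inf_{y\in L\mathbb L}c(x-z-y)$. The *optimal load* is
$$\rho_n=\min_{A:\{1,\dots,n\}\to\mathbb B}\ \max_{z\in\mathbb B}\ \sum_{k:A(k)=z}c_z(X_k).$$

In a cellular network, $1/\rho_n$ is the largest rate that the base stations can guarantee to all users at once. In scheduling, $\rho_n$ is the makespan of $n$ jobs on $m$ unrelated machines. Bordenave and Torrisi [6] proved a law of large numbers, a central limit theorem and a large deviation principle for one triangle of the hexagonal network, that is, for three bins; see also [5]. The present paper treats the whole network, with $m\to\infty$. A crowded region must then relay its excess through many cells, and every relay increases the total work.

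Let $V=\{x:c(x)<c(x-y)\text{ for all }y\in\mathbb L\setminus\{0\}\}$ be the cell of the origin. We suppose that its translates by $\mathbb L$ cover almost all of the plane. Then $X_k=Z_k+U_k$, where $Z_k$ and $U_k$ are independent and uniform on $\mathbb B$ and $V$. We call $Z_k$ the *home* of object $k$. For $y\in\mathbb L$ set
$$C_y^k=c(U_k-y),\qquad S_y^k=\log(C_y^k/C_0^k),$$
and drop $k$ for a generic object.

Three assumptions are in force throughout. They involve a finite symmetric set of neighbors $\mathcal N\subset\mathbb L\setminus\{0\}$ which generates $\mathbb L$, and constants $a,c_*>0$ and $\alpha>2$. First, distant bins are expensive:
$$0<C_0\le c_*\quad\text{and}\quad C_y\ge(1+a|y|)^\alpha C_0\ \text{ for all }y\notin\mathcal N\cup\{0\},\quad\text{a.s.}\tag{1.1}$$
Second, the boundary of the cell is regular. There are constants $\kappa_j=\kappa_{-j}>0$ such that, for distinct $j,j'\in\mathcal N$ and $t\downarrow0$,
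$$\mathrm E[C_0\mathbf 1(S_j\le t)]=\tfrac12\kappa_jt+O(t^2),\qquad P(S_j\le t,\ S_{j'}\le t)=O(t^2).\tag{1.2}$$
Third, the cost varies along the boundary. For each $j\in\mathcal N$ there is a nondegenerate compact interval $I_j\subset(0,\infty)$ such that
$$\text{the law of }(S_j,C_0)\text{ dominates a positive multiple of Lebesgue measure on }(0,a)\times I_j.\tag{1.3}$$
No symmetry of $c$ is required. The Appendix verifies these assumptions in the hexagonal network, for radial costs and for the inverse signal to noise plus interference ratio.

After a linear change of coordinates preserving area, we may assume that, for some $D>0$,
$$\tfrac12\sum_{j\in\mathcal N}\kappa_j(j\cdot p)^2=D|p|^2,\qquad p\in\mathbb R^2.\tag{1.4}$$
Set
$$\gamma=\int_Vc,\qquad\sigma^2=\int_Vc^2,\qquad\tau=\sigma^2/D.$$
If every object stays at home, bin $z$ carries the load $Y(z)=\sum_{k:Z_k=z}C_0^k$. The *suboptimal load* is $\overline\rho_n=\max_zY(z)$, and the *mean load* is $\breve\rho_n=m^{-1}\sum_zY(z)$. Clearly $\breve\rho_n\le\rho_n\le\overline\rho_n$, and $\breve\rho_n/N\to\gamma$ in probability.

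Let $\chi\approx0.171$ be the best constant in Ladyzhenskaya's inequality $\|f\|_4^4\le\chi\|\nabla f\|_2^2\|f\|_2^2$ on $\mathbb R^2$.

**Theorem 1.1.** *Let $m\to\infty$ and $N/\log m\to\infty$. Then, in probability,*
$$\frac{\rho_n-\breve\rho_n}{\frac1{4\pi}\log\min(m,N)+\frac\chi2\log^+(m/N)}\to\tau\qquad\text{and}\qquad\frac{\overline\rho_n-\breve\rho_n}{\sqrt{2N\log m}}\to\sigma.$$

Thus optimization reduces the excess load to order $\log m$, however many objects there are. Behind this lies a formula for $\rho_n$. Put $\theta_j=\kappa_j/D$ and define two symmetric operators on $\mathbb R^{\mathbb B}$ by
$$\Delta_{\mathbb L}f(z)=\sum_{j\in\mathcal N}\theta_j\big(f(z+j)-f(z)\big),\qquad H_nf=DN\Delta_{\mathbb L}f+Yf.$$
Let $\lambda_n$ be the largest eigenvalue of $H_n$, and set
$$\eta=N^{-1/5}(\log n)^{6/5}.$$

**Theorem 1.2.** *There is a constant $K$ such that, if $m\ge K$ and $N\ge K\log n$, then with probability at least $1-K/n$,*
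$$|\rho_n-\lambda_n|\le K\eta.$$

The allocation giving the upper bound is built greedily from the principal eigenvector of $H_n$. Note that $\eta=o(\log m)$ if $N/\log m\to\infty$, and that $\eta\to0$ if $N/\log^6m\to\infty$.

To describe the fluctuations we need the continuous analog of $H_n$. Let $\xi$ be a white noise on $\mathbb T_\ell$. Fix a smooth even probability density $\varphi$ supported in the unit ball, and let $\xi_\delta$ be the convolution of $\xi$ with $\delta^{-2}\varphi(\cdot/\delta)$. With $\langle\cdot\rangle$ denoting the spatial mean, set
$$\Lambda_{\ell,\delta}=\lambda_{\max}\big(\Delta+\xi_\delta-\langle\xi_\delta\rangle\big)-\Gamma_{\ell,\delta},\qquad\Gamma_{\ell,\delta}=\frac1{\ell^2}\sum_{p\ne0}\frac{\hat\varphi(\delta p)^2}{|p|^2},$$
where $p$ runs over the frequencies of $\mathbb T_\ell$. For $\delta\le\ell$ one has $\Gamma_{\ell,\delta}=\frac1{2\pi}\log(\ell/\delta)+O(1)$.

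**Proposition 1.3.**

(i) *As $\delta\to0$, $\Lambda_{\ell,\delta}$ converges in probability to a variable $\Lambda_\ell$. The law of $\Lambda_\ell$ is continuous in $\ell$ and converges as $\ell\to0$.*

(ii) *There are constants $b_\ell$ such that, as $\ell\to\infty$, $b_\ell/\log\ell\to\chi-\frac1{2\pi}$ and $\frac2\chi(\Lambda_\ell-b_\ell)$ converges in distribution to the standard Gumbel law.*

Up to the mean of the noise and a deterministic constant, $\Lambda_\ell$ is the principal eigenvalue of the *continuous Anderson Hamiltonian* of Allez and Chouk [2]; see also [14]. Let $\Gamma_L$ be $1/m$ times the sum of the reciprocals of the nonzero eigenvalues of $-\Delta_{\mathbb L}$, so that $\Gamma_L=\frac1{4\pi}\log m+O(1)$. The following is the main result.

**Theorem 1.4.** *Let $m\to\infty$ and $N/\log^6m\to\infty$. Put*
$$\rho_n^\circ=\rho_n-\gamma N-\tau\Gamma_L,\qquad\ell=\frac{\sigma m}{D\sqrt n},$$
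*and let $G$ be a standard Gaussian variable independent of the white noise.*

(i) *If $n/m^2\to\infty$, then* $\ \dfrac m{\sqrt n}\,\rho_n^\circ\xrightarrow{d}\sqrt{\sigma^2-\gamma^2}\,G$.

(ii) *If $n/m^2\to t\in(0,\infty)$, then* $\ \rho_n^\circ\xrightarrow{d}\tau\Lambda_{\sigma/(D\sqrt t)}+\sqrt{t(\sigma^2-\gamma^2)}\,G$.

(iii) *If $n/m^2\to0$, then* $\ P\big(\rho_n^\circ\le\tau b_\ell+\frac{\chi\tau}2x\big)\to\exp(-e^{-x})$ *for every $x\in\mathbb R$.*

The Gaussian behavior found in [6] therefore persists, after a logarithmic shift, when $n\gg m^2$. Below this threshold the fluctuations stop shrinking and remain of order one. Apart from the shape of the torus, the limit laws depend on the cost only through $\gamma$, $\sigma$ and $D$.

The closest results in Euclidean optimization concern planar matching. The term $\frac1{4\pi}\log m$ has the same origin as the logarithm of Ajtai, Komlós and Tusnády [1]. For quadratic cost, its constant was predicted in [7] and established in [3] by linearizing to a Poisson equation. See [4] for other powers and [8] for min–max matching. In our problem a transfer changes the amount transported, and the equation for the dual variables keeps a quadratic term. This term produces the eigenvalue, the constant $\chi$ and the transition at $n\asymp m^2$. Integrality also needs care, since the rounding of Lenstra, Shmoys and Tardos [15] may add one object per bin, which is as large as the fluctuations in (ii) and (iii).

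On the spectral side, Chouk, Gairing and Perkowski [9] proved convergence of lattice Anderson eigenvalues on a fixed square torus. We need a version that is uniform in $\ell$, and obtain it with the exponential change of unknown used by Hairer and Labbé [12]. The constant $\chi$ enters through a theorem of Chouk and van Zuijlen [10] and Hsu and Labbé [13], which we quote. Conjectures on the fluctuations in large volume appear in [13]; the centering $b_\ell$ obtained here is a quantile, explicit only to first order.

Section 2 proves Theorem 1.2. Section 3 passes from $H_n$ to the continuous operator. Section 4 proves Proposition 1.3 and Theorems 1.1 and 1.4. Section 5 discusses variants of the model. The Appendix contains a gradient estimate and the examples.

## 2. Sample path properties

From now on $K$ denotes a constant depending only on $c$, $\mathbb L$ and $\varphi$, which may change from line to line. Constants in $O(\cdot)$ have the same dependence.

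### 2.1. Structural properties of the principal eigenvector

We identify functions on $\mathbb B$ with periodic functions on $\mathbb L$. Write $\nabla_jf(z)=f(z+j)-f(z)$ and $\|\nabla f\|_\infty=\max_{z,j}|\nabla_jf(z)|$. Let $(\cdot,\cdot)$ be the scalar product of $\mathbb R^{\mathbb B}$, and let $\mu(f)$ be the largest eigenvalue of $\Delta_{\mathbb L}+f$. Set
$$Q(h)=\sum_j\theta_j\big(e^{\nabla_jh}-1-\nabla_jh\big),$$
so that $e^{-h}\Delta_{\mathbb L}e^h=\Delta_{\mathbb L}h+Q(h)$. Summation by parts gives the ground state identity
$$\big(e^hu,(\Delta_{\mathbb L}+f)e^hu\big)=\sum_z\big(f+\Delta_{\mathbb L}h+Q(h)\big)e^{2h}u^2-\mathcal E_h(u),\tag{2.1}$$
where $\mathcal E_h(u)=\frac12\sum_{z,j}\theta_je^{h(z)+h(z+j)}(\nabla_ju(z))^2$.

The symbol of $-\Delta_{\mathbb L}$ is $\omega(p)=\sum_j\theta_j(1-\cos p\cdot j)$. Let $\mathbb B^*$ be the set of nonzero frequencies of $\mathbb B$, each represented by a vector of minimal norm. On $\mathbb B^*$ we have $\omega(p)=|p|^2+O(|p|^4)$ and $\omega(p)\ge|p|^2/K$.

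For a length $r\ge2$, define
$$\mathcal Gf=(r^{-2}-\Delta_{\mathbb L})^{-1}(f-\langle f\rangle),\qquad\|f\|_r=\max\big(\|\nabla\mathcal Gf\|_\infty,\ r^{-1}\|\mathcal Gf\|_\infty\big).$$
The Fourier multipliers of $\nabla_j\mathcal G$ and $r^{-1}\mathcal G$ are bounded by $K/(r^{-1}+|p|)$. Hence $\|f\|_r$ is the maximum of $O(m)$ quantities $|\sum_yb(y)f(y)|$, where
$$\sum_yb(y)=0,\qquad\sum_yb(y)^2\le K\log\min(r,L),\qquad\|b\|_\infty\le K.\tag{2.2}$$

The next lemma is deterministic and is proved in the Appendix.

**Lemma 2.1.** *Let $r^{-1}\le\beta\le1$, and let $f,f'$ have mean zero with $\|f\|_r,\|f'\|_r\le\beta$.*

(i) *The positive eigenvector $\psi$ of $\Delta_{\mathbb L}+f$ satisfies $\|\nabla\log\psi\|_\infty\le K\beta$.*

(ii) $|\mu(f)-\mu(f')|\le K\beta\|f-f'\|_r$.

### 2.2. A typical event

Set
$$r=\sqrt{N/\log n},\qquad\beta=r^{-1}\sqrt{\log r},\qquad R=\sqrt{N\beta\log n}.$$
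The hypothesis of Theorem 1.2 allows us to take $r$ larger than any given constant. We have $\eta=r^{-2/5}\log n$ and
$$\log n\le N\beta^2\le R\le r^{-1/2}N\beta,\qquad N\beta^3\le R\beta\le K\eta.\tag{2.3}$$
Let $\psi$ be the positive eigenvector of $H_n$, and put
$$w=\psi^2,\qquad\delta_{z,j}=\log\frac{w(z)}{w(z+j)},\qquad A_{z,j}(t)=\sum_{k:Z_k=z}C_0^k\,\mathbf 1(S_j^k\le t).$$
One should think of $w(z)$ as the price of a unit of load at $z$. At these prices, an object with home $z$ prefers $z+j$ when $S_j<\delta_{z,j}$. Given $t_0>0$, call an object *ambiguous* if $S_j\le t_0$ for at least two $j\in\mathcal N$.

**Lemma 2.2.** *There is a constant $K_1\ge1$ such that, with $t_0=K_1\beta$ and with probability at least $1-K/n$, the following hold for all $z\in\mathbb B$ and $j\in\mathcal N$.*

(i) $\|Y\|_r\le KN\beta$ *and* $|\delta_{z,j}|\le t_0/4$.

(ii) $|A_{z,j}(t)-\kappa_jNt/2|\le KR$ *for all* $t\in[0,t_0]$.

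(iii) *At most $KR$ ambiguous objects have home $z$.*

(iv) *For each $x\in I_j$, at least $\log n$ unambiguous objects with home $z$ satisfy $t_0/2<S_j\le t_0$ and $|C_0-x|\le r^{-1/2}$.*

*Proof.* We apply Bernstein's inequality to $O(n^2)$ sums of bounded i.i.d. variables, with failure probability $O(n^{-3})$ for each.

For $b$ as in (2.2), the sum $\sum_kb(Z_k)C_0^k$ is centered and has variance at most $KN\log r$. Since $\sqrt{N\log r\log n}=N\beta$, this gives the first bound in (i). The second follows from Lemma 2.1, applied to $(Y-\langle Y\rangle)/(DN)$ with $K\beta$ in place of $\beta$. This fixes $K_1$.

By (1.2), $A_{z,j}(t)$ has mean $\kappa_jNt/2+O(N\beta^2)$ and variance $O(N\beta)$. By monotonicity it suffices to consider $t$ in a grid of mesh at most $1/N$, and (ii) follows. The count in (iii) has mean $O(N\beta^2)$.

For (iv), cut $I_j$ into intervals with lengths between $r^{-1/2}/2$ and $r^{-1/2}$. By (1.2) and (1.3), the expected number of suitable objects with $C_0$ in one such interval is at least
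$$N\big(t_0r^{-1/2}/K-Kt_0^2\big)\ge\sqrt r\,(\log n)/K.$$
This suffices when $r$ is large. ∎

### 2.3. Proof of Theorem 1.2

We work on the event of Lemma 2.2 and proceed in three steps.

**Step 1: The upper bound.** Fix a constant $M$ so large that, for each $j$, every number in $[M,M+c_*]$ is an integer multiple of a point of $I_j$. For each pair $(z,j)$ we choose a set $\mathcal S_{z,j}$ of objects with home $z$, to be sent to $z+j$. Write $\delta=\delta_{z,j}$ and
$$J_{z,j}=\kappa_jN(1-e^{-\delta/2})_+,\qquad t_1=\delta_++K_2R/N.$$
For a large constant $K_2$, Lemma 2.2(ii) and (iii) show that the unambiguous objects with home $z$ and $S_j\le t_1$ have total home cost at least $\kappa_jN\delta_+/2\ge J_{z,j}$. Select some of them greedily, with total home cost in $[J_{z,j}-c_*,J_{z,j}]$.

The amount still needed to reach $M+J_{z,j}$ lies in $[M,M+c_*]$. It therefore equals $qx$ for some $x\in I_j$ and some integer $q\le K$. Complete $\mathcal S_{z,j}$ with $q$ objects from Lemma 2.2(iv). They have not yet been selected, because $t_1\le t_0/2$ by (2.3). We obtain
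$$\sum_{k\in\mathcal S_{z,j}}C_0^k=M+J_{z,j}+O(\eta).\tag{2.4}$$
Integration by parts, Lemma 2.2(ii) and (2.3) bound the extra work:
$$\sum_{k\in\mathcal S_{z,j}}(C_j^k-C_0^k)\le\int_0^{t_1}(e^t-1)\,dA_{z,j}(t)+K\beta\le\tfrac14\kappa_jN\delta_+^2+K\eta.\tag{2.5}$$

The sets $\mathcal S_{z,j}$ are disjoint, since they contain no ambiguous object. Move them, and leave all other objects at home. In the exchange between $z$ and $z+j$ the constant $M$ cancels. By (2.4) and (2.5), this exchange increases the load of $z$ by at most $K\eta$ plus
$$\begin{cases}-\kappa_jN(1-e^{-\delta/2}),&\delta\ge0,\\ \kappa_jN(1-e^{\delta/2}+\delta^2/4),&\delta<0.\end{cases}$$
In both cases the displayed quantity equals $\kappa_jN(e^{-\delta/2}-1)+O(N\beta^3)$. Since $e^{-\delta/2}=\psi(z+j)/\psi(z)$, the final load of $z$ is at most
$$Y(z)+DN\frac{\Delta_{\mathbb L}\psi(z)}{\psi(z)}+K\eta=\lambda_n+K\eta.$$

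**Step 2: Prices that exclude distant bins.** The prices $w$ may decay exponentially, which could make distant bins attractive. We replace them by
$$\tilde w(z)=\max_{y\in\mathbb L}\ (1+a|y|)^{-\alpha}w(z+y),\qquad\tilde\psi=\sqrt{\tilde w}.$$
Then $\tilde w\ge w$ and $\|\nabla\log\tilde w\|_\infty\le t_0/4$. Since $(1+a|y|)^\alpha$ is submultiplicative,
$$(1+a|y|)^\alpha\,\tilde w(z+y)\ge\tilde w(z)\qquad\text{for all }z,y.\tag{2.6}$$

Let $E=\{z\in\mathbb B:\tilde w(z)>w(z)\}$. We have $w(z+y)\le e^{K\beta|y|}w(z)$. For small $\beta$, concavity of the logarithm gives $e^{K\beta|y|}\le(1+a|y|)^\alpha$ whenever $|y|\le2/\beta$. For $z\in E$, the maximum defining $\tilde w(z)$ is therefore attained at some $|y|>2/\beta$. On the ball of radius $1/\beta$ around $z+y$, $w$ varies by a bounded factor. Averaging over this ball gives
$$\tilde w(z)\le K\beta^2\sum_{|y'|>1/\beta}|y'|^{-\alpha}w(z+y').$$
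As $\alpha>2$, it follows that
$$\sum_{z\in E}\tilde w(z)\le K\beta^\alpha\sum_{z\in\mathbb B}w(z).\tag{2.7}$$

Apply (2.1) with $h=\log\psi$ and $u=\tilde\psi/\psi$. The term $(z,j)$ of $\mathcal E_h(u)$ is at most $K\beta^2\tilde w(z)$, and it vanishes unless $z$ or $z+j$ lies in $E$. Hence
$$\big(\tilde\psi,(\lambda_n-H_n)\tilde\psi\big)=DN\mathcal E_h(u)\le KN\beta^{2+\alpha}\sum_z\tilde w(z)\le K\eta\sum_z\tilde w(z).\tag{2.8}$$

**Step 3: The lower bound.** Averaging the loads of an optimal allocation with weights $\tilde w$ gives
$$\rho_n\sum_z\tilde w(z)\ge\sum_k\inf_{y\in\mathbb L}\tilde w(Z_k+y)C_y^k.$$
By (1.1) and (2.6), the infimum may be restricted to $\mathcal N\cup\{0\}$. Put $\tilde\delta_{z,j}=\log(\tilde w(z)/\tilde w(z+j))$. For an object with home $z$, the infimum is at least
$$\tilde w(z)\,C_0\Big(1-\sum_j(\tilde\delta_{z,j}-S_j)_+\Big).$$
By Lemma 2.2(ii) and (2.3),
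$$\sum_{k:Z_k=z}C_0^k(\tilde\delta_{z,j}-S_j^k)_+=\int_0^{(\tilde\delta_{z,j})_+}A_{z,j}(t)\,dt\le\kappa_jN\Big(1-\frac{\tilde\psi(z+j)}{\tilde\psi(z)}\Big)_+^2+K\eta.$$
Since $\kappa_j=\kappa_{-j}$, we have $\sum_{z,j}\kappa_j(\tilde\psi(z)-\tilde\psi(z+j))_+^2=-D(\tilde\psi,\Delta_{\mathbb L}\tilde\psi)$. Therefore
$$\rho_n\sum_z\tilde w(z)\ge(\tilde\psi,H_n\tilde\psi)-K\eta\sum_z\tilde w(z),$$
and (2.8) gives $\rho_n\ge\lambda_n-K\eta$. ∎

## 3. From the loads to white noise

### 3.1. Gaussian approximation

We keep the notation of Section 2.2. "With high probability" means with probability tending to one.

**Lemma 3.1.** *Let $m\to\infty$ and $N/\log m\to\infty$. On an extension of the probability space there are i.i.d. standard Gaussian variables $(g(z))_{z\in\mathbb B}$, and a standard Gaussian variable $G$ independent of $g-\langle g\rangle$, such that with high probability*
$$\|Y-\sigma\sqrt N g\|_r\le K\sqrt{r\log r}\,\log n,\tag{3.1}$$
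*and such that, in probability,*
$$\frac m{\sqrt n}(\breve\rho_n-\gamma N)-\sqrt{\sigma^2-\gamma^2}\,G\to0.\tag{3.2}$$

*Proof.* We use the following consequence of Zaitsev's strong approximation theorem [16]. Fix a law on $\mathbb R^2$ with nondegenerate covariance and with exponential moments near the origin. Then a sum of $q\ge2$ independent samples can be coupled with a Gaussian vector of the same mean and covariance, so that their difference $\Xi$ satisfies $\mathrm Ee^{|\Xi|/K}\le q^K$. Here $K$ depends only on the law.

Extend the objects to an infinite i.i.d. sequence, and let $n'$ be an independent Poisson variable of mean $n$. Among the first $n'$ objects, let $n'(z)$ be the number with home $z$, and let $Y'(z)$ be their total home cost. The pairs $(Y'(z),n'(z))$ are independent compound Poisson vectors of intensity $N$. Their covariance is nondegenerate, because $\sigma^2>\gamma^2$ by (1.3). Split each pair into $\lfloor N\rfloor$ terms of unit intensity and a remainder with bounded exponential moments. Coupling independently at each bin gives
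$$Y'=\gamma N+\sigma\sqrt N\,g+\Xi_1,\qquad n'(\cdot)=N+\sqrt N\,g'+\Xi_2.$$
The pairs $(g(z),g'(z))$ are i.i.d. Gaussian, with standard marginals and correlation $\gamma/\sigma$. The errors are i.i.d. over $z$, are centered, and satisfy $\mathrm Ee^{|\Xi_i(z)|/K}\le N^K$. It follows that
$$\log\mathrm Ee^{t\Xi_i(z)}\le Kt^2\log^2N\qquad\text{for }|t|\le1/K.$$
Indeed, Jensen's inequality gives this when $|t|\log N$ is bounded below, and a Taylor expansion gives it for smaller $t$.

With high probability, $|n'-n|\le\sqrt{n\log n}$. Given $n'$, the field $Y-Y'$ is, up to sign, the load of $|n'-n|$ independent objects. Apply Bernstein's inequality and (2.2) to this field and to $\Xi_1$. With high probability,
$$\|Y-\sigma\sqrt Ng\|_r\le K\big(\sqrt{v\log r\log n}+\log n\big),\qquad v=\frac{\sqrt{n\log n}}m+\log^2N.$$
Since $v\le K\sqrt{N\log n}=Kr\log n$, this proves (3.1).

Finally, Chebyshev's inequality gives
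$$m\breve\rho_n=\sum_zY'(z)-\gamma(n'-n)+O_P(n^{1/4})=\gamma n+\sqrt N\sum_z\big(\sigma g(z)-\gamma g'(z)\big)+o_P(\sqrt n).$$
The last sum is Gaussian with variance $m(\sigma^2-\gamma^2)$, and it is uncorrelated with $g-\langle g\rangle$. Normalizing it defines $G$. ∎

For $\ell>0$ and $\varepsilon=\ell/L$, define
$$\Lambda_\ell^L=\varepsilon^{-2}\mu\big(\varepsilon(g-\langle g\rangle)\big)-\Gamma_L.$$
When $\ell=\sigma m/(D\sqrt n)$, we have $DN\varepsilon=\sigma\sqrt N$ and $DN\varepsilon^2=\tau$. Moreover,
$$\lambda_n=\breve\rho_n+DN\,\mu\Big(\frac{Y-\langle Y\rangle}{DN}\Big).$$
Since $\beta\sqrt{r\log r}\,\log n\le K\eta$, Lemma 2.1(ii), Lemma 2.2(i) and (3.1) give, with high probability,
$$\lambda_n=\breve\rho_n+\tau(\Gamma_L+\Lambda_\ell^L)+O(\eta).\tag{3.3}$$

### 3.2. The continuum limit

In this subsection $\ell$ and $L$ are free parameters, and we redefine
$$\varepsilon=\ell/L,\qquad r=(\varepsilon^2\log L)^{-1/2},\qquad r_*=\min(r,L),\qquad\beta=r^{-1}\sqrt{\log r_*}.$$

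**Proposition 3.2.** *The limit $\Lambda_\ell=\lim_{\delta\to0}\Lambda_{\ell,\delta}$ exists in probability. If $r_*\ge K$, then $g$ and $\xi$ can be coupled so that, with probability at least $1-K/L$,*
$$|\Lambda_\ell^L-\Lambda_\ell|\le Kr_*^{-2/5}\log L.\tag{3.4}$$
*The constant $K$ does not depend on $\ell$.*

*Proof.* In Steps 1–4 we fix $\delta\in[\varepsilon/2,\varepsilon]$ and prove (3.4) with $\Lambda_{\ell,\delta}$ in place of $\Lambda_\ell$. The coupling will not depend on $\delta$.

**Step 1: The coupling.** The field $\zeta(x)=\varepsilon\xi(\varepsilon x)$ is a white noise on $\mathbb T_L$. With $\delta'=\delta/\varepsilon\in[1/2,1]$, scaling gives
$$\Lambda_{\ell,\delta}=\varepsilon^{-2}\mu'-\Gamma_{L,\delta'},\qquad\mu'=\lambda_{\max}\big(\Delta+\varepsilon(\zeta_{\delta'}-\langle\zeta\rangle)\big).$$
Write $\mu=\mu(\varepsilon(g-\langle g\rangle))$.

Fix a small constant $p_0>0$, and call a frequency *low* if $0<|p|\le p_0$. On the span of the low frequencies, restriction to $\mathbb B$ is an isometry from $L^2(\mathbb T_L)$ into $\mathbb R^{\mathbb B}$. Let $g$ be the restriction of the low-frequency part of $\zeta$, plus an independent standard Gaussian vector in the orthogonal complement. Then $g$ has the required law. Set
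$$h=\varepsilon\mathcal Gg,\qquad h'=\varepsilon(r^{-2}-\Delta)^{-1}(\zeta_{\delta'}-\langle\zeta\rangle).$$
Let $\Pi$ be the parallelogram spanned by a basis of $\mathbb L$. We extend functions on $\mathbb B$ to $\mathbb T_L$ by making them constant on each $z+\Pi$.

At low frequencies, the multipliers defining $h$ and $h'$ are
$$\frac{\varepsilon}{r^{-2}+\omega(p)}\qquad\text{and}\qquad\frac{\varepsilon\hat\varphi(\delta'p)}{r^{-2}+|p|^2},$$
which differ by $O(\varepsilon)$. The other frequencies contribute $O(\varepsilon^2)$ to the variance of each field. Thus $h(z)-h'(z)$ has variance $O(\varepsilon^2)$ for $z\in\mathbb B$. The fields $\nabla_jh$ and $r^{-1}h$, and the derivatives of $h'$ of orders one to three, have variance $O(\varepsilon^2\log r_*)$.

Note that $\beta=\varepsilon\sqrt{\log r_*\log L}$. Use Gaussian tail bounds and a union bound over the cells; for $\nabla h'$, first use Sobolev's and Borell's inequalities on each cell. With probability at least $1-K/L$,
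$$\|\nabla h\|_\infty+r^{-1}\|h\|_\infty+\|\nabla h'\|_\infty+\|h-h'\|_\infty\le K\beta.\tag{3.5}$$

**Step 2: The effective potentials.** Put
$$W=r^{-2}h+Q(h),\qquad W'=r^{-2}h'+|\nabla h'|^2,\qquad F=\tfrac12\sum_j\theta_j\big((\nabla_jh)^2-(j\cdot\nabla h')^2\big).$$
On the event (3.5), these functions are $O(\beta^2)$, and $W-W'=F+O(\beta^3)$ by (1.4). The mean $F_0=\mathrm EF(x)$ does not depend on $x$ and is $O(\beta^2)$.

Let $T_\pm$ be the linear maps sending the underlying standard Gaussian coordinates to $\nabla_jh\pm j\cdot\nabla h'\in L^2(\mathbb T_L)$. We claim that $T_-$ has operator norm $O(\varepsilon)$. At the points $z+x$, with $x\in\Pi$ fixed, its low-frequency multiplier is
$$\varepsilon\left(\frac{e^{ip\cdot j}-1}{r^{-2}+\omega(p)}-\frac{i(p\cdot j)\,e^{ip\cdot x}\,\hat\varphi(\delta'p)}{r^{-2}+|p|^2}\right)=O(\varepsilon).$$
Apply Parseval's identity on $\mathbb B$ and integrate over $x$. At the other frequencies, each of the two fields separately has multiplier $O(\varepsilon)$. This proves the claim.

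Let $s=\lceil\sqrt{r_*}\rceil$ and $B=z+s\Pi$. The integral over $B$ of $(\nabla_jh)^2-(j\cdot\nabla h')^2$ is a Gaussian quadratic form. Its Hilbert–Schmidt norm is at most
$$\|T_-\|\,\|\mathbf 1_BT_+\|_{\mathrm{HS}}\le Ks\varepsilon^2\sqrt{\log r_*}.$$
Such a form has exponential tails around its mean on the scale of this norm. Hence, with probability at least $1-K/L$,
$$\Big|s^{-2}\int_{x+s\Pi}F-F_0\Big|\le K\beta^2/s$$
for all $x\in\mathbb B$. On (3.5), the bound $\|F\|_\infty\le K\beta^2$ extends this to all $x\in\mathbb T_L$. We work on these events.

Suppose that $\|\psi'\|_2=1+O(\beta)$ and $\|\nabla\psi'\|_2\le K\beta$. Then $\|\nabla(\psi'^2)\|_1\le K\beta$, so averaging $\psi'^2$ over translations in $s\Pi$ changes it by $O(s\beta)$ in $L^1$. Consequently
$$\int F\psi'^2=F_0+O(\beta^2/s+s\beta^3).\tag{3.6}$$

**Step 3: Comparison of the variational problems.** Write $\mathcal E=\mathcal E_h$ and
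$$\mathcal E'(u')=\int e^{2h'}|\nabla u'|^2=\tfrac12\sum_j\theta_j\int e^{2h'}(j\cdot\nabla u')^2.$$
By (2.1) and its continuous version,
$$\mu=\max_{\|e^hu\|_2=1}\Big(\int We^{2h}u^2-\mathcal E(u)\Big),\qquad\mu'=\max_{\|e^{h'}u'\|_2=1}\Big(\int W'e^{2h'}u'^2-\mathcal E'(u')\Big),$$
where $u\in\mathbb R^{\mathbb B}$ and $u'\in H^1(\mathbb T_L)$. Both eigenvalues are nonnegative, because the original potentials have mean zero. So both eigenvalues, and the energies of both maximizers, are $O(\beta^2)$.

We turn each maximizer into a test function for the other problem.

*From the continuum to the lattice.* Given $u'$, set $u(z)=\int_{z+\Pi}u'$. Then $\nabla_ju(z)=\int_0^1\int_{z+\Pi}j\cdot\nabla u'(x+tj)\,dx\,dt$.

*From the lattice to the continuum.* Given $u$, set $u'=u*\nu$, where $\nu$ is the convolution of the uniform laws on the segments $[0,j]$, $j\in\mathcal N$. Then $j\cdot\nabla u'=(u-u(\cdot-j))*\nu_j$, where $\nu_j$ is the same convolution with the factor $j$ omitted.

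By (3.5), the exponential weights at points a bounded distance apart agree up to a factor $1+O(\beta)$. Jensen's inequality therefore shows, in both cases, that the new energy is at most $1+K\beta$ times the old one. Also, $\|e^h(u-u')\|_2^2$ is at most $K$ times the old energy. In the first case this is Poincaré's inequality on each cell. In the second it follows by joining nearby lattice points with $\mathcal N$-paths of bounded length.

In both cases, then, $\psi=e^hu$ and $\psi'=e^{h'}u'$ satisfy $\|\psi-\psi'\|_2\le K\beta$ and $\|\nabla\psi'\|_2\le K\beta$, and both have norm $1+O(\beta)$. By (3.6),
$$\int W\psi^2-\int W'\psi'^2=F_0+O(\beta^2/s+s\beta^3).$$
Using each test function in its variational problem gives
$$|\mu-\mu'-F_0|\le K(\beta^2/s+s\beta^3)\le K\varepsilon^2r_*^{-2/5}\log L.\tag{3.7}$$

**Step 4: The renormalization constants.** Let $\phi(x)=1/x-x/(r^{-2}+x)^2$. Computing $F_0$ in Fourier variables gives
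$$\Gamma_L-\Gamma_{L,\delta'}-\varepsilon^{-2}F_0=\frac1m\sum_{p\in\mathbb B^*}\phi(\omega(p))-\frac1m\sum_{p\ne0}\hat\varphi(\delta'p)^2\phi(|p|^2).$$
We have $\phi(x)+x|\phi'(x)|\le Kr^{-2}/(x(r^{-2}+x))$. At a low frequency, the two summands therefore differ by at most $Kr^{-2}/(r^{-2}+|p|^2)$. The other frequencies contribute $O(r^{-2})$ in total. The right-hand side is thus $O(r^{-2}\log r_*)$. With (3.7), this proves (3.4) for $\Lambda_{\ell,\delta}$.

**Step 5: The limit $\delta\to0$.** Keep $\ell$ fixed and apply the preceding result with $2^iL$ in place of $L$, for $i\ge0$. The corresponding value of $r_*$ is at least $2^i(1+i)^{-1/2}r_*$. Both $\delta_i=2^{-i}\varepsilon$ and $\delta_{i+1}$ are admissible at level $i$. So, outside an event of probability $K2^{-i}/L$,
$$|\Lambda_{\ell,\delta_i}-\Lambda_{\ell,\delta_{i+1}}|\le K2^{-2i/5}(1+i)^{6/5}\,r_*^{-2/5}\log L.$$
The errors and the probabilities are summable. Hence $\Lambda_{\ell,\delta_i}$ converges a.s. to a limit satisfying (3.4). The same estimate compares $\delta_i$ with any $\delta\in[\delta_{i+1},\delta_i]$, which gives convergence in probability as $\delta\to0$. This holds for every $\ell$, since $r_*\to\infty$ as $L\to\infty$. ∎

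## 4. Limit theorems

### 4.1. Proof of Proposition 1.3(i)

Existence is part of Proposition 3.2. That proposition also shows that, as $L\to\infty$, the law of $\Lambda_\ell^L$ converges to the law of $\Lambda_\ell$ in the Prokhorov metric, uniformly for $\ell$ in bounded sets.

For fixed $L$ and $g$, $\Lambda_\ell^L$ is continuous in $\ell>0$. It also has a finite limit as $\ell\to0$. Indeed, the top eigenvalue $0$ of $\Delta_{\mathbb L}$ is simple, and its first-order perturbation by $g-\langle g\rangle$ vanishes. Since the Prokhorov metric is complete, the law of $\Lambda_\ell$ extends continuously to $\ell\in[0,\infty)$. ∎

### 4.2. Proof of Proposition 1.3(ii)

We use the following known facts about white noise on the plane. There are constants $c_\delta'=\frac1{2\pi}\log(1/\delta)+O(1)$ such that, for every square $B$, the top Dirichlet eigenvalue of $\Delta+\xi_\delta-c'_\delta$ on $B$ converges in probability to a variable $\lambda(B)$ [13, 14]. If $B_s$ has side $s$, then [10, 13]
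$$\lambda(B_s)/\log s\to\chi\quad\text{in probability as }s\to\infty.\tag{4.1}$$

Along a sequence $\delta\to0$, $\Gamma_{\ell,\delta}-c'_\delta$ converges to a constant $d_\ell=\frac1{2\pi}\log\ell+O(1)$. The eigenvalue on $\mathbb T_\ell$ with the renormalization $c'_\delta$ is then
$$\Lambda_\ell^*=\Lambda_\ell+d_\ell+\langle\xi\rangle,$$
where $\langle\xi\rangle$ has variance $\ell^{-2}$.

Three properties pass from smooth potentials to the limit. The eigenvalues are monotone in the domain, and they are independent on squares with disjoint closures. Moreover, cover a square or a large torus by squares $B^{(i)}$ of side $s$ with bounded overlap, carrying smooth functions $\vartheta_i$ with $\sum\vartheta_i^2=1$ and $\sum|\nabla\vartheta_i|^2\le K/s^2$. The localization identity
$$\int|\nabla\psi|^2=\sum_i\int|\nabla(\vartheta_i\psi)|^2-\int\psi^2\sum_i|\nabla\vartheta_i|^2$$
bounds the eigenvalue of the covered domain by
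$$\max_i\lambda(B^{(i)})+K/s^2.\tag{4.2}$$
Such box decompositions are also used in [10].

**Step 1: Tails.** For fixed $b>0$ and $x>b\chi$, we claim that
$$\pi_\ell:=P\big(\lambda(B_{\ell^b})>x\log\ell\big)=\ell^{\,2b-2x/\chi+o(1)}.\tag{4.3}$$
If $b<b'<x/\chi$, then $\lambda(B_{\ell^{b'}})\le x\log\ell$ with high probability, by (4.1). This square contains at least $\ell^{2(b'-b)}/K$ separated squares of side $\ell^b$. Independence gives $\pi_\ell\le K\ell^{2b-2b'}$.

If $b'>x/\chi$, then $\lambda(B_{\ell^{b'}})>x\log\ell+1$ with high probability. Now (4.2) and a union bound give $\pi_\ell\ge\ell^{2b-2b'}/K$. Letting $b'\to x/\chi$ proves (4.3).

**Step 2: Reduction to a maximum.** Inside a fundamental parallelogram of $\mathbb T_\ell$, place $q=(1+o(1))\ell$ large squares of side $\ell^{1/2}$, on a grid with gaps of width one, leaving a margin of order $\ell^{1/2}$. Let $M_\ell$ be the maximum of their eigenvalues. These are i.i.d., so (4.3) gives $M_\ell/\log\ell\to\chi$ in probability. By monotonicity, $\Lambda^*_\ell\ge M_\ell$.

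Next apply (4.2) to $\mathbb T_\ell$ with small squares of side $\ell^{1/4}$. The small squares not contained in a large one lie in a region of area $O(\ell^{7/4})$, so there are $O(\ell^{5/4})$ of them. By (4.3), the probability that one of them has eigenvalue above $0.9\chi\log\ell$ is at most $\ell^{7/4-1.8+o(1)}$, which tends to zero. Hence $\Lambda_\ell^*-M_\ell\to0$ in probability.

**Step 3: Regularity of the tail.** Let $F_\ell$ be the distribution function of $\lambda(B_{\sqrt\ell})$. Let $\Phi$ be the standard Gaussian distribution function, and put $\Psi_\ell=\Phi^{-1}\circ F_\ell$.

Ehrhard's inequality [11] implies that $\Phi^{-1}(P(f\le t))$ is concave in $t$ whenever $f$ is a convex function of a Gaussian field. The mollified eigenvalues are convex functions of the noise, and concavity passes to the limit. So $\Psi_\ell$ is concave where it is finite. By (4.3),
$$\Psi_\ell(x\log\ell)/\sqrt{\log\ell}\to\sqrt{4x/\chi-2},\qquad x>\chi/2.$$

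When concave functions converge to a continuously differentiable limit, their one-sided derivatives converge locally uniformly. Thus $\Psi_\ell(y)\Psi_\ell'(y)\to2/\chi$, uniformly for $y/\log\ell$ near $\chi$. Since $-\frac d{du}\log(1-\Phi(u))\sim u$ as $u\to\infty$, we obtain, uniformly in the same range,
$$-\frac d{dy}\log\big(1-F_\ell(y)\big)\to\frac2\chi.$$
Choose $b_\ell^*$ with $q(1-F_\ell(b_\ell^*))=1$. By (4.3), $b_\ell^*/\log\ell\to\chi$. Integrating the last limit gives
$$P\big(M_\ell\le b_\ell^*+\chi x/2\big)=F_\ell\big(b_\ell^*+\chi x/2\big)^q\to\exp(-e^{-x}).$$
The statement follows with $b_\ell=b_\ell^*-d_\ell$. ∎

### 4.3. Proof of Theorems 1.1 and 1.4

Let $\ell=\sigma m/(D\sqrt n)$, and take $g$ and $G$ from Lemma 3.1. Sample $\Lambda_\ell$ from its conditional law given $g-\langle g\rangle$ in the coupling of Proposition 3.2. Then $\Lambda_\ell$ is independent of $G$. Theorem 1.2, (3.3) and (3.4) give, with high probability,
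$$\rho_n=\breve\rho_n+\tau(\Gamma_L+\Lambda_\ell)+O\big(\eta+m^{-1/5}\log m\big).\tag{4.4}$$

Under the hypotheses of Theorem 1.1, the error is $o(\log m)$. We have $\log^+\ell=\frac12\log^+(m/N)+O(1)$. Applying Proposition 1.3 along subsequences on which $\ell$ is bounded or tends to infinity, we obtain
$$\Gamma_L+\Lambda_\ell=\frac1{4\pi}\log m+\Big(\frac\chi2-\frac1{4\pi}\Big)\log^+\frac mN+o_P(\log m).$$
This proves the first limit in Theorem 1.1.

For the second, take $r=\sqrt{N/\log n}$ and note that $\|f-\langle f\rangle\|_\infty\le K\|f\|_r$. The right-hand side of (3.1) is at most $Kr\eta=o(\sqrt{N\log m})$. Hence
$$\overline\rho_n-\breve\rho_n=\sigma\sqrt N\max_z\big(g(z)-\langle g\rangle\big)+o_P\big(\sqrt{N\log m}\big),$$
and the maximum is $(1+o_P(1))\sqrt{2\log m}$.

Under the hypotheses of Theorem 1.4, the error in (4.4) tends to zero. Then (3.2) gives
$$\rho_n^\circ=\tau\Lambda_\ell+\frac{\sqrt n}m\Big(\sqrt{\sigma^2-\gamma^2}\,G+o_P(1)\Big)+o_P(1).$$
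In the three cases, $\ell$ tends to $0$, to $\sigma/(D\sqrt t)$ and to $\infty$, respectively. Each conclusion follows from Proposition 1.3. ∎

## 5. Model extension

### 5.1. Random cost function

The proofs use only that the homes are i.i.d. uniform, and that the cost vectors $(C_y^k)_{y\in\mathbb L}$ are i.i.d., independent of the homes, and satisfy (1.1)–(1.3). All the results therefore hold for translation-invariant random costs, such as costs with fading, whenever these assumptions are met. The home of an object is again its cheapest bin, and $\gamma=\mathrm EC_0$, $\sigma^2=\mathrm EC_0^2$.

### 5.2. Slowly growing costs

The restriction $\alpha>2$ was used only to obtain (2.7). By periodicity, the maximum defining $\tilde w$ is attained at some $|y|\le KL$. For $0<\alpha\le2$, (2.7) therefore holds with $\beta^2L^{2-\alpha}\log L$ in place of $\beta^\alpha$. This adds an error $KN\beta^4L^{2-\alpha}\log L$ in Theorem 1.2, which tends to zero when $n/m^2$ is bounded below. Thus Theorem 1.4(i) and (ii) hold for every $\alpha>0$. In particular they cover the quadratic cost and the round-trip cost $c(x)=2|x|$ of [6].

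### 5.3. Open questions

We have not determined the limit law when $\log m\ll N\lesssim\log^6m$, nor the first-order constant when $N$ is of order $\log m$. Dimension three, where the continuous operator needs a second renormalization [14], is also left open.

## Appendix

### A.1. Proof of Lemma 2.1

**Proof of (i).** Put $h=\mathcal Gf$. Then $f=r^{-2}h-\Delta_{\mathbb L}h$, with $\|r^{-2}h\|_\infty\le\beta^2$ and $\|\nabla h\|_\infty\le\beta$. The constant test function and (2.1) give $0\le\mu(f)\le K\beta^2$.

Let $v=\log\psi$, $u=v-h$ and $T=\|\nabla v\|_\infty$. We may assume $T\ge\beta$. The eigenvalue equation gives $\sum_j\theta_j\psi(z+j)/\psi(z)\le K$. As $\mathcal N$ is symmetric, $T\le K_0$ for a constant $K_0$. Hence $Q(v)$ is comparable to $|\nabla v|^2=\sum_j(\nabla_jv)^2$. The eigenvalue equation also gives
$$-\Delta_{\mathbb L}u=Q(v)+O(\beta^2)\qquad\text{on }\mathbb L.\tag{A.1}$$

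Multiply (A.1) by $\vartheta^2$, where $\vartheta\ge0$ has finite support in $\mathbb L$. Sum by parts, and use $|\nabla_ju|\le|\nabla_jv|+\beta$ together with Young's inequality. This gives
$$\sum\vartheta^2|\nabla v|^2\le K\sum|\nabla\vartheta|^2+K\beta^2\sum\vartheta^2.$$
For $s\ge1$ and $M\ge2$, let $\vartheta$ equal $1$ for $|z-z_0|\le s$, vanish for $|z-z_0|\ge Ms$, and be affine in $\log|z-z_0|$ in between. In the plane, $\sum|\nabla\vartheta|^2\le K/\log M$. Therefore
$$\sum_{|z-z_0|\le s}|\nabla v(z)|^2\le\frac K{\log M}+K\beta^2M^2s^2.\tag{A.2}$$

Let $P_t=e^{t\Delta_{\mathbb L}}$ be the random walk semigroup on $\mathbb L$. Its transition probabilities are at most $K/t$, its mean square displacement is at most $Kt$, and $\|\nabla P_t\phi\|_\infty\le Kt^{-1/2}\|\phi\|_\infty$. From $u=P_tu-\int_0^tP_{t'}\Delta_{\mathbb L}u\,dt'$ and (A.1), we get
$$T\le2\beta+K\sqrt t\,T^2+\max_{z_0}\big(P_t|\nabla v|^2(z_0)\big)^{1/2}.$$
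By (A.2) and Chebyshev's inequality,
$$P_t|\nabla v|^2(z_0)\le\frac Kt\Big(\frac1{\log M}+\beta^2M^2s^2\Big)+\frac{KT^2t}{s^2}.$$
Take $s=K_0/T\ge1$ and $t=b^2/T^2$. Then
$$T\le2\beta+KbT+\frac Kb\Big(\frac T{\sqrt{\log M}}+M\beta\Big).$$
Choose $b$ small and then $M$ large, so that the terms containing $T$ on the right sum to at most $T/2$. This gives $T\le K\beta$.

**Proof of (ii).** Normalize $(\psi,\psi)=1$. Then $\mu(f')\ge\mu(f)+(f'-f,\psi^2)$. Write $f'-f=(r^{-2}-\Delta_{\mathbb L})\mathcal G(f'-f)$ and sum by parts. By (i), $|\nabla_j\psi^2|\le K\beta\psi^2$, so
$$|(f'-f,\psi^2)|\le K\beta\|f'-f\|_r.$$
Exchanging $f$ and $f'$ completes the proof. ∎

### A.2. Particular cost functions in the hexagonal network

Let $\mathbb L$ be the triangular lattice, with spacing $d=(4/3)^{1/4}$, and let $\mathcal N$ consist of the six nearest neighbors. Let $f$ be nondecreasing and positive on $(0,\infty)$. Suppose that $f$ is $C^2$ with $f'>0$ near $[d/2,d/\sqrt3]$, and that $f(s)\ge s^\alpha/K$ for large $s$. Infinite values, which model a finite range, are allowed for large $s$. We consider two costs:

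(a) the radial cost $c(x)=f(|x|)$;

(b) the inverse signal to noise plus interference ratio
$$c(x)=f(|x|)\Big(a_0+\sum_{y\in\mathbb L\setminus\{0\}}\frac1{f(|x-y|)}\Big),$$
where $f(s)=\max(1/b,s^\alpha)$, $a_0>0$, $\alpha>2$ and $b>(d/2)^{-\alpha}$.

In case (b), $c(x-y)=f(|x-y|)I(x)-1$ for an $\mathbb L$-periodic function $I$. In both cases, therefore, $V$ is the Voronoi hexagon and
$$c(x-y)/c(x)\ge f(|x-y|)/f(|x|),\qquad x\in V.$$
For $x\in V$ and $y\notin\mathcal N\cup\{0\}$, we have $|x|\le d/\sqrt3$ and $|x-y|\ge|y|-d/\sqrt3\ge2d/\sqrt3$. This gives (1.1) for small $a$.

Let $\Sigma_j$ be the side of $V$ facing $j$, and put $s_j(x)=\log(c(x-j)/c(x))$. Near $\Sigma_j$, the function $s_j$ is $C^2$, vanishes on the bisector of $0$ and $j$, and has nonzero gradient. On the rest of $V$ it is bounded below by a positive constant. So $V\cap\{s_j\le t\}$ is a strip along $\Sigma_j$ of width $t/|\nabla s_j|+O(t^2)$, up to corner regions of area $O(t^2)$. Two such strips meet in area $O(t^2)$. This gives (1.2) and (1.4), with
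$$\kappa_j=\kappa=2\int_{\Sigma_j}\frac c{|\nabla s_j|},\qquad D=\sqrt3\,\kappa,$$
where the integral is with respect to length. In case (a), $\kappa=\frac2d\int_{\Sigma_j}|x|\,f(|x|)^2/f'(|x|)$.

Finally, (1.3) holds if the derivative of $c$ along $\Sigma_j$ is nonzero at some interior point, because $(s_j,c)$ is a local diffeomorphism there. In case (a), any interior point other than the midpoint will do. In case (b), $c$ agrees on $\Sigma_j$ with
$$|x|^\alpha\Big(a_0+\sum_{y\ne0}|x-y|^{-\alpha}\Big).$$
This function is real analytic along the bisector up to the nearest lattice point on that line, where it tends to infinity. It is therefore not constant on $\Sigma_j$.
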